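\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title{The structure of graphs with no long cycles or paths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Erd\H{o}s--Gallai Theorem bounds the number of edges in a graph with no cycle of length at least $k$. The standard examples of such graphs are cliques and the graphs $H_{n,k,a}$ of Woodall and Kopylov. Exact stability theorems describe the graphs with nearly the maximum number of edges. Christoph, M\"uyesser and Wigderson showed that, whatever the number of edges, deleting $o(kn)$ of them leaves components with vertex covers of size at most $k$.

We determine the structure of all graphs with no long cycle, up to an error of optimal order. From every $n$-vertex graph with no cycle of length at least $k$ one can delete $O(\sqrt k\,n)$ edges so that each component has fewer than $k$ vertices or is a subgraph of some $H_{m,k,a}$. Conversely, a graph with such components has no cycle of length at least $k$. The bound $O(\sqrt k\,n)$ is tight for all $n\ge 5k$. The same holds for paths. For $\kappa$-connected graphs a single $H_{n,k,a}$ suffices, after deleting $O(kn/\sqrt\kappa)$ edges.
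\end{abstract}

\section{Introduction}

Among the oldest Tur\'an-type problems is to decide how dense a graph can be if all its paths, or all its cycles, are short. Erd\H{o}s and Gallai answered both questions, deriving the result for paths from the following one for cycles.

\begin{thm}[Erd\H{o}s and Gallai~\cite{EG}]\label{EG}
For $k\ge3$, an $n$-vertex graph with no cycle of length at least $k$ has at most $\frac12(k-1)(n-1)$ edges.
\end{thm}

Equality holds for connected graphs whose blocks are copies of $K_{k-1}$. Other dense examples are obtained as follows. For $n\ge k$ and $1\le a<k/2$, take disjoint sets $A,B,C$ of sizes $a$, $n-k+a$ and $k-2a$. Make $A\cup C$ a clique and join $A$ completely to $B$. The resulting graph is called $H_{n,k,a}$, and $h(n,k,a)$ is its number of edges. It has no cycle of length at least $k$ and no path on $k+1$ vertices. Extending work of Woodall~\cite{Woodall}, Kopylov proved that these graphs are extremal among 2-connected graphs.

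\begin{thm}[Kopylov~\cite{Kopy}]
Let $n\ge k\ge5$ and $t=\lfloor\frac{k-1}2\rfloor$. A $2$-connected $n$-vertex graph with no cycle of length at least $k$ has at most $\max\{h(n,k,2),h(n,k,t)\}$ edges.
\end{thm}

F\"uredi, Kostochka and Verstra\"ete~\cite{FKV} asked what the graphs below this bound look like. For $n\ge3t$ they described those with more than $h(n,k,t-1)$ edges, and they suggested going on to $h(n,k,t-2)$. Their theorem was completed in~\cite{FKLV} and extended by Ma and Ning~\cite{MN}, who added a minimum degree parameter. These results are exact, and they concern graphs close to an extremal bound.

Pokrovskiy~\cite{Pok} discovered that some structure survives far below the extremal bound when a tree of bounded degree is forbidden. He called this \emph{hyperstability}. His method, which uses the regularity lemma, was recently adapted to long cycles.

\begin{thm}[Christoph, M\"uyesser and Wigderson~\cite{CMW}]\label{CMW}
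Let $\varepsilon>0$ and let $k$ be sufficiently large. From every $n$-vertex graph with no cycle of length at least $k$ one can delete at most $\varepsilon kn$ edges so that every component has a vertex cover of size at most $k$.
\end{thm}

Theorem~\ref{CMW} leaves two questions open. The first is the shape of the components. A vertex cover of size $k$ does not exclude cycles of length $2k$, so the theorem does not yet explain why long cycles are absent. The second is the true size of the error. In this paper we answer both: the graphs $H_{m,k,a}$ and the cliques are the only shapes, and the error has order $\sqrt k\,n$.

\begin{thm}\label{cycles}
Let $k\ge3$ and let $G$ be an $n$-vertex graph with no cycle of length at least $k$. Then one can delete at most $5\cdot10^4\sqrt k\,n$ edges of $G$ so that every component of the remaining graph
\begin{center}
\begin{tabular}{ll}
$(a)$ & has fewer than $k$ vertices, or\\
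$(b)$ & has $m\ge k$ vertices and is a subgraph of $H_{m,k,a}$ for some $1\le a<k/2$.
\end{tabular}
\end{center}
\end{thm}

Nothing is assumed about the density or the connectivity of $G$, and $a$ may vary from component to component. The graphs in (a) and (b) have no cycle of length at least $k$, so the theorem characterizes this property up to $O(\sqrt k\,n)$ edges. It does not contain the exact results of~\cite{FKLV,FKV,MN}. We have not tried to optimize the constant.

The order of the error cannot be improved, even if one asks only for the conclusion of Theorem~\ref{CMW}.

\begin{prop}\label{lower}
For $k\ge36$ and $n\ge5k$ there is an $n$-vertex graph with no $k$-vertex path from which at least $\sqrt k\,n/8$ edges must be deleted before every component has a vertex cover of size at most $k$.
\end{prop}

In~\cite{FKV} the exceptional graphs disappear under a stronger connectivity assumption, and only $H_{n,k,t}$ remains. At arbitrary densities, high connectivity has a similar effect.

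\begin{thm}\label{conn}
Let $n\ge k\ge3$ and $\kappa\ge2$. Let $G$ be a $\kappa$-connected $n$-vertex graph with no cycle of length at least $k$. Then one can delete at most $2\cdot10^5\,kn/\sqrt\kappa$ edges of $G$ to obtain a subgraph of $H_{n,k,a}$ for some $1\le a<k/2$.
\end{thm}

The proof of Theorem~\ref{cycles} also gives the structure of graphs with no long path. By Proposition~\ref{lower}, the error again has the optimal order.

\begin{thm}\label{paths}
Let $k\ge4$ and let $G$ be an $n$-vertex graph with no $k$-vertex path. Then one can delete at most $5\cdot10^4\sqrt k\,n$ edges of $G$ so that every component with $m\ge k$ vertices is a subgraph of $H_{m,k-1,a}$ for some $1\le a<(k-1)/2$.
\end{thm}

A matching is \emph{connected} if it lies in one component. \L uczak~\cite{Lu} introduced the method of finding long cycles in a dense graph from connected matchings in its reduced graph; see also~\cite{Let}. The components produced by our proof have no matching with $k/2$ edges. We therefore obtain a version of this principle that applies to the graph itself and needs no density assumption.

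\begin{cor}\label{match}
Let $k\ge3$. Suppose that an $n$-vertex graph $G$ has a connected matching with at least $k/2$ edges after the deletion of any set of at most $5\cdot10^4\sqrt k\,n$ edges. Then $G$ has a cycle of length at least $k$.
\end{cor}

\medskip
{\bf Organization.} Section~\ref{classical} states the two classical results that we need besides Theorem~\ref{EG}. Section~\ref{lemmas} contains lemmas on covers and on cutting a graph into pieces. In Section~\ref{mainsec} we prove a technical Theorem~\ref{main} and deduce Theorems~\ref{cycles} and~\ref{paths} and Corollary~\ref{match}. Theorem~\ref{conn} and Proposition~\ref{lower} are proved in Section~\ref{rest}.

\medskip
{\bf Notation.} Graphs are finite and simple. We write $e(G)$ for the number of edges and $c(G)$ for the length of a longest cycle, with $c(G)=0$ for forests. The length of a cycle $C$ is $|C|$. For $W\subseteq V(G)$, the set $N(W)$ consists of the vertices outside $W$ with a neighbor in $W$. A path may have just one vertex, and a \emph{linear forest} is a disjoint union of paths. ``Disjoint'' always means vertex-disjoint.

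Given $y:V(G)\to\{0,1,2\}$, put $|y|=\sum_v y(v)$, and call an edge $uv$ \emph{uncovered} by $y$ if $y(u)+y(v)\le1$. If no edge is uncovered, then $y$ is a \emph{$2$-cover} of \emph{weight} $|y|$. In this case every matching has at most $|y|/2$ edges.

A positive integer $\lambda$ is fixed in each argument. The \emph{value} of a family $\mathcal C$ of disjoint cycles is $\sum_{C\in\mathcal C}(|C|-2\lambda)$, and $\beta(G)$ is the largest value of such a family in $G$. The empty family is allowed, so $\beta(G)\ge0$.

\section{Classical theorems}\label{classical}

We use Menger's Theorem in its form for two sets. An \emph{$X,Y$-path} is a path from $X$ to $Y$ with no internal vertex in $X\cup Y$.

\begin{thm}[Menger; see~\cite{Die}]\label{menger}
Let $X,Y\subseteq V(G)$. Either $G$ has $s$ disjoint $X,Y$-paths, or some set of fewer than $s$ vertices meets all $X,Y$-paths. In particular, a $\kappa$-connected graph has $\min\{\kappa,|X|,|Y|\}$ disjoint $X,Y$-paths.
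\end{thm}

At one point we need cycles of a prescribed length.

\begin{thm}[Bondy and Simonovits~\cite{BS}]\label{BS}
For $\ell\ge2$, every $N$-vertex graph with more than $100\,\ell N^{1+1/\ell}$ edges contains a cycle of length $2\ell$.
\end{thm}

\begin{cor}\label{even}
Let $\lambda\ge10$. Suppose that $G$ has at most $n$ vertices, more than $800\lambda n$ edges, and a vertex cover of size at most $\lambda^2$. Then $G$ has a cycle of length $4\lambda$.
\end{cor}

\begin{proof}
We find a subgraph with $N\le2\lambda^2$ vertices and more than $400\lambda N$ edges. If $|V(G)|\le2\lambda^2$, take $G$. Otherwise take a vertex cover of size exactly $\lambda^2$ together with the $\lambda^2$ vertices of largest degree outside it. These $2\lambda^2$ vertices span at least $e(G)\lambda^2/n>800\lambda^3$ edges. Since $N^{1/(2\lambda)}<2$, Theorem~\ref{BS} applies with $\ell=2\lambda$.
\end{proof}

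\section{Lemmas on covers and separations}\label{lemmas}

The graphs $H_{m,k,a}$ enter the proof only through 2-covers.

\begin{lem}\label{toH}
Let $m\ge k\ge3$. An $m$-vertex graph with a $2$-cover of weight at most $k-1$ is a subgraph of $H_{m,k,a}$ for some $1\le a<k/2$.
\end{lem}

\begin{proof}
Let $A$, $C$ and $B$ be the sets where the 2-cover takes the values $2$, $1$ and $0$. Every edge meets $A$ or lies inside $C$. If $A=\emptyset$, move one vertex into $A$, taking it from $C$ if $C\ne\emptyset$. Now $a=|A|$ satisfies $1\le a<k/2$ and $2a+|C|\le k$. Move vertices from $B$ to $C$ until $|C|=k-2a$.
\end{proof}

\begin{lem}\label{two}
Let $C$ be a longest cycle in a graph and let $C'$ be a cycle disjoint from $C$. If there are $s\ge2$ disjoint $V(C),V(C')$-paths, then $|C'|<2|C|/s$.
\end{lem}

\begin{proof}
Two of the paths end at the ends of an arc of $C$ of length at most $|C|/s$. Replace this arc by the two paths and the longer arc of $C'$ between them. The new cycle has length greater than $|C|-|C|/s+|C'|/2$, and at most $|C|$.
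\end{proof}

The next lemma already gives Theorem~\ref{CMW} with an error of optimal order. The device of choosing a minimal piece with small boundary is in the spirit of Mader~\cite{Mad}.

\begin{lem}\label{small}
Let $3\le k\le\lambda^2$. From every $n$-vertex graph $G$ with $c(G)<k$ one can delete at most $4\lambda n$ edges so that every component has a vertex cover of size less than $k$.
\end{lem}

\begin{proof}
We use induction on $n$. Choose a smallest nonempty set $W\subseteq V(G)$ with $|N(W)|\le2\lambda$; such sets exist, as $V(G)$ is one. Put $S=N(W)$ and $G_1=G[W\cup S]$. Let $C$ be a longest cycle of $G_1$, or the empty graph if $G_1$ is a forest. We claim that
\begin{equation}\label{nolong}
c(G[W]-V(C))\le3\lambda.
\end{equation}

Suppose that $G[W]-V(C)$ has a cycle $C'$ with $|C'|>3\lambda$. Then $3\lambda<|C|<\lambda^2$. By Lemma~\ref{two} and Theorem~\ref{menger}, a set $T$ of fewer than $\lambda$ vertices meets all $V(C),V(C')$-paths in $G_1$. So $V(G_1)\setminus T$ splits into sets $V_1\supseteq V(C)\setminus T$ and $V_2\supseteq V(C')\setminus T$ with no edges between them. Both have more than $2\lambda\ge|S|$ vertices, so both meet $W$. Choose $i$ with $|V_i\cap S|\le\lambda$. Then $W\cap V_i$ is a nonempty proper subset of $W$, and
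\[ N(W\cap V_i)\subseteq(V_i\cap S)\cup T. \]
This contradicts the choice of $W$ and proves~\eqref{nolong}.

Delete the edges between $W$ and $S$ and the edges of $G[W]-V(C)$. By~\eqref{nolong} and Theorem~\ref{EG}, there are at most $2\lambda|W|+\frac32\lambda|W|$ of them. Now no edge leaves $W$, and $V(C)\cap W$ covers the edges inside $W$. Apply induction to $G-W$.
\end{proof}

Given a family $\mathcal C$ of disjoint cycles, each longer than $2\lambda$, we split each $C\in\mathcal C$ into
\begin{equation}\label{int}
\lceil|C|/\lambda\rceil\le 3|C|/(2\lambda)
\end{equation}
disjoint subpaths with at most $\lambda$ vertices each. We call these \emph{intervals}.

\begin{lem}\label{merge}
Let $I$ and $J$ be intervals on different cycles of $\mathcal C$. Suppose that there are two disjoint $I,J$-paths whose internal vertices lie on no cycle of $\mathcal C$. Then there is a family of $|\mathcal C|-1$ disjoint cycles with larger value than $\mathcal C$.
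\end{lem}

\begin{proof}
Add the two paths, and remove the subpaths of $I$ and of $J$ between their ends. The two cycles become one, and fewer than $2\lambda$ vertices are lost.
\end{proof}

\begin{lem}\label{split}
Let $G$ be an $n$-vertex graph with a vertex cover of size at most $\lambda^2$. One can delete at most $9\lambda n$ edges so that every component $G'$ satisfies $\beta(G')\le\max\{0,c(G)-2\lambda\}$.
\end{lem}

\begin{proof}
Let $\mathcal C=\{C_1,\dots,C_p\}$ have value $\beta(G)$, with every $|C_i|>2\lambda$. Let $U$ be the set of vertices on none of these cycles. At least half of the vertices of any cycle lie in the vertex cover, so $\sum|C_i|\le\min\{n,2\lambda^2\}$. By~\eqref{int}, the number $N$ of intervals satisfies $N\le3\lambda$ and $N\lambda\le3n/2$. Hence
\begin{equation}\label{pairs}
\lambda\binom N2\le\frac94\lambda n.
\end{equation}
Call an interval \emph{heavy} for $u\in U$ if it contains at least two neighbors of $u$. For each $u$ that has a heavy interval, fix one and call it $I(u)$. We delete four kinds of edges.

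\smallskip
{\bf 1.} \emph{Edges inside $U$.} By the choice of $\mathcal C$ we have $c(G[U])\le2\lambda$. By Theorem~\ref{EG}, there are at most $\lambda n$ such edges.

{\bf 2.} \emph{Edges between different cycles.} By Lemma~\ref{merge}, the edges between two intervals on different cycles form a star, so there are at most $\lambda$ of them. By~\eqref{pairs}, the total is at most $\frac94\lambda n$.

{\bf 3.} \emph{Edges from $u\in U$ to intervals that are not heavy for $u$.} There are at most $Nn\le3\lambda n$.

{\bf 4.} \emph{Edges from $u\in U$ to a heavy interval $J$ that is not on the cycle containing $I(u)$.} If two intervals on different cycles were both heavy for each of two vertices of $U$, then Lemma~\ref{merge} would apply. So each pair $\{I(u),J\}$ arises from only one $u$, and accounts for at most $\lambda$ edges. By~\eqref{pairs}, the total is at most $\frac94\lambda n$.

\smallskip
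Let $V_i$ consist of $V(C_i)$ and all $u\in U$ with $I(u)\subseteq C_i$. Every remaining edge lies inside some $V_i$. Finally, $\beta(G[V_i])\le|C_i|-2\lambda$, since otherwise we could replace $C_i$ in $\mathcal C$ by a family of larger value.
\end{proof}

\section{Proof of the main result, Theorem~\ref{cycles}}\label{mainsec}

{\bf Statement of the technical theorem.} After Lemmas~\ref{small} and~\ref{split}, it remains to treat graphs with a small vertex cover and a small value of $\beta$. We do so by an approximate duality between long cycles and 2-covers.

\begin{thm}\label{main}
Let $\lambda\ge10$ and let $G$ be an $n$-vertex graph with a vertex cover of size at most $\lambda^2$. Then there is $y:V(G)\to\{0,1,2\}$ with $|y|\le\beta(G)$ that leaves at most $41000\lambda n$ edges uncovered.
\end{thm}

The proof has three steps. First we prove a similar duality with a linear forest of $O(\lambda)$ paths in place of the cycles. Next we show how to set aside $O(\lambda n/D)$ vertices in advance, through which such paths can be joined into at most $n/D$ cycles, provided that their ends have degree at least $D$. This loses $O(\lambda n/D)$ in the comparison of $|y|$ with $\beta(G)$. In the last step we choose $D$ so that the loss is repaid by additional cycles on vertices of small degree, whose edges we can afford to leave uncovered.

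\subsection{Linear forests}

The argument below combines the Hungarian method for matchings with P\'osa's rotations~\cite{Posa}. Rotations of linear forests were used in~\cite{CDGHMM,DMMPS}. Here a rotation may also split off a cycle, provided that the cycle is long.

\begin{lem}\label{forest}
Let $\lambda\ge10$ and let $G$ be a graph with at most $n$ vertices and a vertex cover of size at most $\lambda^2$. Then there are a linear forest $F\subseteq G$ with at most $6\lambda$ paths and a function $y:V(G)\to\{0,1,2\}$ such that $|y|\le|V(F)|+3\lambda$ and $y$ leaves at most $8\lambda n$ edges uncovered.
\end{lem}

\begin{proof}
Call a subgraph $F$ \emph{admissible} if each of its components is a path or a cycle of length at least $\lambda$. Let $p(F)=|V(F)|-e(F)$ be the number of path components. The vertex cover gives
\begin{equation}\label{size}
|V(F)|\le2\lambda^2+p(F).
\end{equation}

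{\bf The procedure.} We maintain an admissible $F$, sets $A,S\subseteq V(F)$ which may intersect, a set $P\subseteq V(G)\setminus V(F)$, and a set $E_0\subseteq E(G)$. They satisfy:
\begin{center}
\begin{tabular}{lp{5.3in}}
(I1) & every $F$-neighbor of a vertex of $A$ lies in $S$;\\
(I2) & $\lambda\,p(F)\le|A|$;\\
(I3) & if $vu\in E(G)\setminus E_0$ and $v\in S\cup P$, then $u\in A$;\\
(I4) & $|E_0|\le8\lambda|S\cup P|$.
\end{tabular}
\end{center}
Initially all of them are empty. By (I2) and~\eqref{size}, we always have $p(F)\le2\lambda^2/(\lambda-1)\le3\lambda-1$. Put
\[ Z=A\cup S\cup P,\qquad U=V(G)\setminus(V(F)\cup P). \]
By (I3),
\begin{equation}\label{old}
\text{every edge between $V(G)\setminus Z$ and $Z\setminus A$ belongs to $E_0$.}
\end{equation}
While $U\ne\emptyset$, we enlarge $Z$ as in one of the following two cases.

\medskip
{\bf Case 1:} Some $v\in U$ has fewer than $2\lambda$ neighbors outside $Z$. Add $v$ to $P$, and add the edges from $v$ to these neighbors to $E_0$. By~\eqref{old}, properties (I1)--(I4) are preserved.

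\medskip
{\bf Case 2:} Every vertex of $U$ has at least $2\lambda$ neighbors outside $Z$. Define a \emph{state} to be a pair $(F',v)$ such that
\begin{itemize}
\item $F'$ is admissible, $V(F)\subseteq V(F')\subseteq V(G)\setminus P$, and $p(F')\le p(F)+1$;
\item $F'$ and $F$ have the same edges at every vertex of $Z$;
\item $v\notin Z$, and $v$ is an end of a path component of $F'$.
\end{itemize}
By~\eqref{size}, every state has $|V(F')|\le3\lambda^2$. Adding a vertex of $U$ to $F$ as a one-vertex path gives a state. Among the states $(F',v)$ with $v\in U$, choose $(F_0,v_0)$ with the most vertices. Then
\begin{equation}\label{stuck}
\text{if $(F',v)$ is a state and $V(F')=V(F_0)$, then $N(v)\setminus Z\subseteq V(F_0)$.}
\end{equation}
Indeed, a neighbor $u\notin Z\cup V(F_0)$ would lie in $U$, and $(F'+vu,u)$ would be a larger state.

Given a state $(F',v)$, call a vertex \emph{near} if it lies on the path of $F'$ ending at $v$, at distance between $1$ and $\lambda-1$ from $v$ along that path. Suppose that $u\in N(v)\setminus Z$ is not near and that $w\notin Z$ is an $F'$-neighbor of $u$. Then
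\[ (F'+vu-uw,\ w) \]
is again a state. Indeed, degrees stay at most $2$, the numbers of vertices and edges do not change, and no edge at $Z$ is affected. A new cycle must consist of $vu$ and a $v,u$-path of $F'$, so it is longer than $\lambda$. We call this operation a \emph{rotation}.

We now build sets $\emptyset=A_0\subseteq A_1\subseteq\cdots$ and $\{v_0\}=S_0\subseteq S_1\subseteq\cdots$ in $V(F_0)\setminus Z$. When a vertex $v$ first appears, say in $S_j$, we fix a state $(F_v,v)$ obtained from $(F_0,v_0)$ by at most $j$ rotations. A vertex $u\in N(v)\setminus Z$ is \emph{usable for $v$} if it is not near in $(F_v,v)$ and has the same edges in $F_v$ as in $F_0$. A sequence of $j$ rotations changes the edges at no more than $2j$ vertices other than $v$. So
\begin{equation}\label{usable}
\text{for $v\in S_j$, fewer than $\lambda+2j$ vertices of $N(v)\setminus Z$ are not usable for $v$.}
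\end{equation}
Let $A_{j+1}$ be the set of vertices usable for some $v\in S_j$. By~\eqref{stuck}, it lies in $V(F_0)$. If $|A_{j+1}\setminus A_j|<\lambda$, we stop. Otherwise we obtain $S_{j+1}$ from $S_j$ by adding all $F_0$-neighbors of vertices of $A_{j+1}$ that lie outside $Z$. Each added vertex $w$ has the required state: if $uw\in E(F_0)$ and $u$ is usable for $v\in S_j$, then $uw\in E(F_v)$, and we rotate $(F_v,v)$.

Suppose that we stop at step $j$. Since $v_0\in U$, the assumption of Case~2 and~\eqref{usable} give $|A_1|\ge\lambda$. Thus $j\ge1$. Also $j\lambda\le|A_j|\le3\lambda^2$, so $j\le3\lambda$. By~\eqref{usable} and the stopping rule, each $v\in S_j$ has fewer than
\[ (\lambda+6\lambda)+\lambda=8\lambda \]
neighbors outside $Z\cup A_j$. Add the edges from each $v\in S_j$ to these neighbors to $E_0$. Then replace $F,A,S$ by $F_0$, $A\cup A_j$, $S\cup S_j$.

Property (I2) is preserved because $|A_j|\ge\lambda$. Properties (I3) and (I4) are preserved by~\eqref{old} and the last bound. Property (I1) still holds at the old vertices of $A$, whose edges have not changed. Now let $u\in A_j$ and $uw\in E(F_0)$. If $w\notin Z$, then $w\in S_j$. If $w\in Z$, then $uw$ is an edge of the old $F$, so $w\notin P$. Moreover $w$ is not in the old $A$, since otherwise the old (I1) would put $u$ in $Z$. Hence $w\in S$, and (I1) holds.

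\medskip
{\bf The function $y$.} The procedure ends with $V(G)=V(F)\cup P$. Using indicator functions, put
\[ y=1+\mathbf 1_A-\mathbf 1_{S\cup P}. \]
For an edge $uv\notin E_0$, property (I3) gives $\mathbf 1_A(u)\ge\mathbf 1_{S\cup P}(v)$ and $\mathbf 1_A(v)\ge\mathbf 1_{S\cup P}(u)$. Hence $y(u)+y(v)\ge2$. By (I4), at most $8\lambda n$ edges are uncovered. By (I1),
\[ 2|A|-2p(F)\le\sum_{u\in A}d_F(u)\le\sum_{w\in S}d_F(w)\le2|S|. \]
Therefore $|y|=|V(F)|+|A|-|S|\le|V(F)|+3\lambda$. Finally, $F$ has at most $3\lambda$ paths and at most $3\lambda^2/\lambda=3\lambda$ cycles. Deleting one edge from each cycle gives the required linear forest.
\end{proof}

\subsection{Reserving connections}

For a graph $G$ and a real $D>0$, let $G^D$ be the spanning subgraph formed by the edges that have an end of degree at least $D$ in $G$. The sets in the next lemma act like disjoint connected dominating sets (compare~\cite{CGK}). Each vertex needs to be dominated only by most of them, and a standard reweighting argument achieves this with no logarithmic loss.

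\begin{lem}\label{reserve}
Let $\lambda\ge10$ and $D\ge2n/\lambda$. Let $G$ be a graph with at most $n$ vertices and a vertex cover of size at most $\lambda^2$. Then there are disjoint sets $T_1,\dots,T_{18\lambda}\subseteq V(G)$, each of size at most $16n/D$, such that the graph $\Gamma=G-\bigcup_iT_i$ has the following property.

If distinct vertices $u,v$ have degree at least $D$ in $\Gamma$ and lie in the same component of $\Gamma^D$, then for at least $6\lambda$ indices $i$ there is a $u,v$-path in $G$ whose set of internal vertices is a nonempty subset of $T_i$.
\end{lem}

\begin{proof}
Put $t=18\lambda$. We choose the sets in order. Let $\Gamma_i=G-(T_1\cup\dots\cup T_{i-1})$, and let $X_i$ be the set of vertices of degree at least $D$ in $\Gamma_i$. Note that $X_{i+1}\subseteq X_i$ and $\Gamma_{i+1}^D\subseteq\Gamma_i^D$. For $x\in X_i$, let $m_i(x)$ be the number of $j<i$ such that $x$ has no neighbor in $T_j$. Give $x$ the weight $2^{m_i(x)}$, and let $W_i$ be the total weight of $X_i$. We have $W_1\le2e(G)/D\le2\lambda^2n/D\le\lambda^3$.

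If $X_i=\emptyset$, let $T_i=\emptyset$. Otherwise $D<n$. Choose $\lceil3n/D\rceil\le4n/D$ vertices of $\Gamma_i$ uniformly and independently at random. A given $x\in X_i$ has no chosen neighbor with probability at most $e^{-3}<1/20$. So there is a set $Y$ of at most $4n/D$ vertices such that the vertices of $X_i$ with no neighbor in $Y$ have total weight at most $W_i/20$. Discard from $Y$ the vertices that are isolated in $\Gamma_i^D$.

We extend $Y$ to a set $T_i$ that meets each nontrivial component $K$ of $\Gamma_i^D$ in a connected set. Distances below are measured in $K$. Declare one vertex of $X_i\cap V(K)$ to be a \emph{center}. Suppose that some vertex of $X_i\cap V(K)$ is at distance at least $3$ from the set of centers. Since every edge of $K$ meets $X_i$, there is such a vertex at distance $3$ or $4$. Make it a center, and join it to the earlier centers by a shortest path. Repeat this while possible. At the end, every vertex of $K$ is within distance $3$ of a center. Join each vertex of $Y\cap V(K)$ to the centers by a shortest path.

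Let $T_i$ consist of all centers and all vertices of these paths, over all $K$. The centers have pairwise disjoint neighborhoods of size at least $D$, so there are at most $n/D$ centers in total. Hence
\[ |T_i|\le4n/D+3|Y|\le16n/D. \]
Since $Y\subseteq T_i$, we also have $W_{i+1}\le1.05\,W_i$. Consequently, for every $x\in X_{t+1}$,
\[ 2^{m_{t+1}(x)}\le\lambda^3\cdot1.05^{\,t}\le2^{t/3}, \]
where we used $(2^{1/3}/1.05)^{18}>20$ and $\lambda^3\le20^\lambda$. So $x$ has a neighbor in all but at most $t/3$ of the sets.

Now let $u$ and $v$ be as in the statement. For at least $t/3=6\lambda$ indices $i$, both have a neighbor in $T_i$. For such an $i$, the vertices $u,v$ belong to $X_i$ and to the same component $K$ of $\Gamma_i^D$. Their neighbors in $T_i$ therefore lie in the connected set $T_i\cap V(K)$, which gives the path.
\end{proof}

\subsection{Completing the proof of Theorem~\ref{main}}

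Put $M=20000$. A \emph{stock of size $r$} is a pair $(R,\mathcal Q)$ such that
\begin{center}
\begin{tabular}{lp{5.3in}}
(S1) & $R\subseteq V(G)$ and $|R|\le\lambda r/4$;\\
(S2) & $\mathcal Q$ is a family of $r$ disjoint cycles of length $4\lambda$ in $G-R$;\\
(S3) & the degrees in $G-R$ of the vertices on these cycles sum to at most $M\lambda n$.
\end{tabular}
\end{center}
There is a stock of size $0$, and the vertex cover gives $r\le\lambda/2$ for every stock. Choose a stock $(R,\mathcal Q)$ of the largest size $r$. Let $Q$ be the union of the vertex sets of its cycles, and put
\[ D=\frac{1200\,n}{r+1}. \]
Then $D\ge2n/\lambda$. Apply Lemma~\ref{reserve} to $G-R-Q$, and let $T$ be the union of the resulting sets $T_i$. We have $|T|\le288\lambda n/D\le\lambda(r+1)/4$, and so
\begin{equation}\label{RT}
|R\cup T|\le\lambda(2r+1)/4.
\end{equation}
Let $\Gamma=G-R-Q-T$, and let $L$ be the set of vertices of degree less than $D$ in $\Gamma$.

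\medskip
{\bf Claim.} $e(\Gamma[L])\le M\lambda n$.

\medskip
Any family of at most $4r+2$ disjoint cycles of length $4\lambda$ in $\Gamma[L]$ has degree sum in $\Gamma$ at most
\begin{equation}\label{degsum}
(4r+2)\cdot4\lambda\cdot D\le19200\lambda n.
\end{equation}
Suppose that there are $4r+2$ such cycles. By (S3), they send at most $M\lambda n$ edges to $Q$. With~\eqref{degsum}, this shows that their degree sum in $G-(R\cup T)$ is at most $2M\lambda n$. Take the $2r+1$ of them with the smallest degree sums in that graph. By~\eqref{RT}, these cycles and the set $R\cup T$ form a stock of size $2r+1>r$, a contradiction.

So a maximal family of disjoint cycles of length $4\lambda$ in $\Gamma[L]$ has fewer than $4r+2$ members. By~\eqref{degsum}, at most $19200\lambda n$ edges of $\Gamma[L]$ meet it. By Corollary~\ref{even}, at most $800\lambda n$ edges of $\Gamma[L]$ avoid it. This proves the claim.

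\medskip
{\bf The function $y$.} Apply Lemma~\ref{forest} to $\Gamma^D$, obtaining a linear forest $F$ and a function $y$ on $V(\Gamma)$. Extend $y$ to $V(G)$ by giving it the value $2$ on $R\cup T$ and the value $0$ on $Q$. An uncovered edge of $G$ is an edge of $G-R$ meeting $Q$, an edge of $\Gamma[L]$, or an uncovered edge of $\Gamma^D$. By (S3), the claim and Lemma~\ref{forest}, at most $(2M+8)\lambda n$ edges are uncovered. By~\eqref{RT},
\begin{equation}\label{up}
|y|\le|V(F)|+3\lambda+2|R\cup T|\le|V(F)|+\lambda r+4\lambda.
\end{equation}

{\bf The cycles.} Discard the paths of $F$ with at most three vertices. From each other path, remove any end that lies in $L$. We lose at most $18\lambda$ vertices. Since no edge of $\Gamma^D$ lies inside $L$, every remaining path has two distinct ends, both outside $L$.

In each component of $\Gamma^D$, orient the remaining paths and order them cyclically. Join the last vertex of each path to the first vertex of the next by Lemma~\ref{reserve}. There are at most $6\lambda$ joins in total, and each can be made through at least $6\lambda$ of the sets $T_i$. So we can use a different $T_i$ for every join.

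This gives disjoint cycles in $G-Q$, at most one for each nontrivial component of $\Gamma^D$. Each such component has more than $D$ vertices, so there are at most $n/D=(r+1)/1200$ cycles. Together with $\mathcal Q$, whose value is $2\lambda r$, they show that
\begin{equation}\label{down}
\beta(G)\ge2\lambda r+|V(F)|-18\lambda-\frac{2\lambda(r+1)}{1200}\ge|V(F)|+\lambda r-19\lambda.
\end{equation}
By~\eqref{up} and~\eqref{down}, $|y|\le\beta(G)+23\lambda$. As $\beta(G)\ge0$, changing at most $23\lambda$ positive values of $y$ to $0$ makes $|y|\le\beta(G)$. This uncovers at most $23\lambda n$ further edges. In total, at most $(2M+31)\lambda n\le41000\lambda n$ edges are uncovered. \qed

\subsection{Deducing the results on cycles, paths and matchings}

Let $k\ge3$ and let $G$ be an $n$-vertex graph with $c(G)<k$. We show that
\begin{equation}\label{final}
\parbox{5.2in}{one can delete at most $5\cdot10^4\sqrt k\,n$ edges so that every component has a $2$-cover of weight at most $k-2$.}
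\end{equation}
If $k<100$, delete all edges; by Theorem~\ref{EG} there are at most $5\sqrt k\,n$. Otherwise let $\lambda=\lceil\sqrt k\rceil$, so that $10\le\lambda\le1.1\sqrt k$.

Apply Lemma~\ref{small} to $G$, and then Lemma~\ref{split} to each resulting component. After at most $13\lambda n$ deletions, every component $G'$ has a vertex cover of size less than $k$ and satisfies $\beta(G')\le k-2$. Apply Theorem~\ref{main} to each $G'$ and delete the uncovered edges. We have deleted at most $41013\lambda n\le5\cdot10^4\sqrt k\,n$ edges, which proves~\eqref{final}.

Theorem~\ref{cycles} follows from~\eqref{final} and Lemma~\ref{toH}. A graph with no $k$-vertex path has $c(G)<k$, so Theorem~\ref{paths} follows from~\eqref{final} and Lemma~\ref{toH} with $k-1$ in place of $k$. The components in~\eqref{final} have no matching with at least $k/2$ edges, which gives Corollary~\ref{match}. \qed

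\section{Proofs of Theorem~\ref{conn} and Proposition~\ref{lower}}\label{rest}

{\bf Proof of Theorem~\ref{conn}.} The minimum degree of $G$ is at least $\kappa$, so $\kappa<c(G)<k$. If $k<100$, delete all edges; there are at most $kn/2\le5kn/\sqrt\kappa$. Otherwise let $\lambda=\lfloor3k/\sqrt\kappa\rfloor+1$. Then
\begin{equation}\label{lam}
\lambda^2>9k^2/\kappa>9k\qquad\text{and}\qquad10\le\lambda\le4k/\sqrt\kappa.
\end{equation}

Let $C$ be a longest cycle of $G$. Suppose that $G-V(C)$ has a cycle $C'$ with $|C'|>3\lambda$. By Theorem~\ref{menger}, there are $s=\min\{\kappa,\lambda\}$ disjoint paths between the two cycles. Lemma~\ref{two} then gives $|C'|<2k/s\le2\lambda$, a contradiction. By Theorem~\ref{EG}, it follows that $G-V(C)$ has at most $\frac32\lambda n$ edges. Deleting them leaves a graph $G_1$ with the vertex cover $V(C)$.

We claim that $\beta(G_1)<k$. Suppose not. In $G_1$, disjoint cycles have total length at most $2k$. So some family of at most $k/\lambda$ disjoint cycles, each longer than $2\lambda$, has value at least $k$. Among all families of disjoint cycles in $G$ with value at least $k$, choose $\mathcal C$ with the fewest members. Then $2\le|\mathcal C|\le k/\lambda$. Removing any member leaves a family of value less than $k$. Hence every member is longer than $2\lambda$, and $\mathcal C$ has value less than $2k$. Its total length is thus less than $2k+2\lambda|\mathcal C|\le4k$.

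By~\eqref{int}, the family $\mathcal C$ has $N\le6k/\lambda$ intervals. Let $C_1$ be its shortest member, and let $N_1\le3|C_1|/(2\lambda)$ be the number of intervals on $C_1$. By Theorem~\ref{menger}, there are $\min\{\kappa,|C_1|\}$ disjoint paths from $C_1$ to the union of the other members, with no internal vertex on any member. By~\eqref{lam},
\[ N_1(N-N_1)\le\frac{N^2}4\le\frac{9k^2}{\lambda^2}<\kappa\qquad\text{and}\qquad N_1(N-N_1)\le\frac{9k|C_1|}{\lambda^2}<|C_1|. \]
So two of the paths join the same pair of intervals. Lemma~\ref{merge} now contradicts the choice of $\mathcal C$, and the claim follows.

Apply Theorem~\ref{main} to $G_1$ and delete the uncovered edges. The remaining graph has a 2-cover of weight at most $k-1$, so Lemma~\ref{toH} applies. We have deleted at most $41002\lambda n\le2\cdot10^5\,kn/\sqrt\kappa$ edges. \qed

\bigskip
{\bf Proof of Proposition~\ref{lower}.} Let $s=\lfloor\sqrt k\rfloor-1$. Take a set $A$ of $s$ vertices and $\lfloor(n-s)/s\rfloor$ disjoint copies of $K_s$ outside $A$. Let $Y$ be the union of their vertex sets. Join $A$ completely to $Y$, and add isolated vertices to reach order $n$. A path has at most $s+(s+1)s<k$ vertices, and $|Y|\ge n-2s$.

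Consider a spanning subgraph in which every component has a vertex cover of size at most $k$. At most one component contains more than half of $A$. Let $Z$ be its vertex set and $X$ such a cover of it, with $Z=X=\emptyset$ if there is no such component.

Each vertex of $Y\setminus Z$ has lost at least $s/2$ edges to $A$. Let $Y'=(Y\cap Z)\setminus X$. Every surviving clique edge at $Y'$ has its other end in $X\cap Y$, so there are at most $k(s-1)$ of these edges. Hence at least $\frac12(s-1)(|Y'|-k)$ clique edges have been deleted. Since $|Y\setminus Z|+|Y'|\ge|Y|-k$, the total number of deleted edges is at least
\[ \frac{s-1}2\,(|Y|-2k)\ge\frac{s-1}2\,(n-2s-2k)\ge\frac{s-1}4\,n\ge\frac{\sqrt k\,n}8. \]
Here we used $2s\le k/2$, $n\ge5k$ and $k\ge36$. \qed

\section{Concluding remarks}

We do not know whether the dependence on $\kappa$ in Theorem~\ref{conn} is optimal. For $2\le\kappa\le\sqrt k/2$ and large $n$, joining $\kappa$ vertices to many cliques of order $\lfloor k/\kappa\rfloor-2$ shows that $\Omega(kn/\kappa)$ deletions may be needed. The right bound could be $O((k/\kappa+\sqrt k)\,n)$. It would also be interesting to find the best constant in Theorem~\ref{cycles} for $n$ much larger than $k$. Finally, one can ask whether the error drops below $\sqrt k\,n$ if the pieces are allowed to share small sets of vertices, as the cliques in Proposition~\ref{lower} share the set $A$.

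\end{document}
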